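\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Kc}{\mathrm{K}^{\mathrm{cont}}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Nuc}{\widetilde{\mathrm{Nuc}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
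\newcommand{\p}{\mathfrak{p}}
\newcommand{\on}{\;\mathrm{on}\;}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{\bfseries\large CONTINUOUS K-THEORY OF ADELIC CATEGORIES\\ AND MOTIVIC HOMOTOPY THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim's adelic descent theorem resolves the K-theory of a Noetherian ring by a cube of dualizable categories, built from iterated localizations, nuclear completions and infinite products. For affine varieties of any dimension over a perfect field, and with finite coefficients invertible in the field, we compute the continuous K-theory of every vertex of this cube. It is Beilinson's adelic construction, performed on $\KGL$ with the six operations of motivic homotopy theory. In particular, nuclear modules compute motivic tubular neighborhoods. In high degrees, the resulting groups are iterated restricted products of algebraic K-groups of higher local rings. In low degrees continuous and algebraic K-theory differ, already on smooth threefolds.
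\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This article determines the continuous K-theory, with finite coefficients, of the categories in the adelic descent diagram of a variety. The answer identifies formal gluing for dualizable categories with gluing in the stable motivic homotopy category.

We write $\Kc$ for Efimov's extension of nonconnective K-theory to dualizable stable $\infty$-categories \cite{Efi24}. Let $X=\Spec R$ be Noetherian of finite dimension $n$, and let $X^{(i)}$ be its set of points of codimension $i$. For a dualizable $R$-linear category $\mathcal C$, put
\[
\mathcal C^{\wedge}_{\p}=\underline{\mathrm{Map}}^{\mathrm{dual}}_R\bigl(\Mod_R^{\mathrm{Nil}(\p)},\Mod_{R_\p}\otimes_R\mathcal C\bigr),
\qquad
\phi_i\,\mathcal C=\prod^{\mathrm{dual}}_{\p\in X^{(i)}}\mathcal C^{\wedge}_{\p}.
\]
For example, $(\Mod_R)^\wedge_\p$ is Efimov's category $\Nuc_{\widehat{R_\p}}$ of nuclear modules. Kim \cite[Th.~1.4]{Kim24} proved that every localizing invariant $E$ satisfies
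\begin{equation}\label{eq:kim}
E(\mathcal C)\simeq\lim_{0\le i_1<\dots<i_r\le n}E(\phi_{i_1}\cdots\phi_{i_r}\mathcal C).
\end{equation}
Kim evaluated the terms for $E=\Kc$ and $n=1$, and left their description in higher dimensions open.

For $\mathcal C=\Mod_R$ and $r=1$, the terms are given by Efimov's continuity theorem \cite{Efi25a}. For $r\ge2$, a completed category gets localized, and localization commutes neither with inverse limits nor with products. A basic instance is $\Nuc_{k[[x_1,\dots,x_n]]}[1/f]$ with $n\geq 2$. Here the zero locus of $f$ is not contained in the closed point, so the formal gluing square of Clausen--Scholze does not apply either.

\subsection{Main results}

Fix a perfect field $k$ and an integer $m\geq2$ invertible in $k$. For a spectrum $E$, let $E/m$ be the cofiber of multiplication by $m$. Let $\KGL_X\in\SH(X)$ be the motivic spectrum representing homotopy K-theory.

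\begin{construction}
Let $X=\Spec R$ be of finite type over $k$. For $F\in\SH(X)$, define spectra recursively by
\[
\mathbb A_{\emptyset}(F)=\Gamma(X,F)/m,\qquad
\mathbb A_{i_1,\dots,i_r}(F)=\prod_{\p\in X^{(i_1)}}\ \colim_{f\notin\p}\ \mathbb A_{i_2,\dots,i_r}(u_*u^*F),
\]
where $u$ is the locally closed immersion $V(\p)\cap D(f)\to X$.
\end{construction}

This is the recursion defining Beilinson's adeles \cite{Bei80}, with motivic inverse and direct images in place of coherent ones.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]\label{thm:intro}
Let $R$ be a $k$-algebra of finite type. For all $i_1<\dots<i_r$, there is an equivalence
\[
\Kc(\phi_{i_1}\cdots\phi_{i_r}\Mod_R)/m\simeq\mathbb A_{i_1,\dots,i_r}(\KGL_X).
\]
If $R$ is smooth, these form an equivalence of cubes. In that case, for any morphism $h:V\to X$ from a smooth quasiprojective $k$-scheme, we also have
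\[
\Kc\bigl((\phi_{i_1}\cdots\phi_{i_r}\Mod_R)\otimes_R\QCoh(V)\bigr)/m\simeq\mathbb A_{i_1,\dots,i_r}(h_*\KGL_V).
\]
\end{theorem}

The proof applies to any finite sequence of localizations, completions and products. For a single completion, it says that nuclear modules compute the motivic inverse image.

\begin{corollary}[Corollary \ref{cor:main}]\label{cor:intro}
Let $R$ be smooth, let $i:Z=V(I)\to X$ be a closed immersion, and let $h:V\to X$ be as above. Then
\[
\Kc\bigl(\Nuc_{R^{\wedge}_I}\otimes_R\QCoh(V)\bigr)/m\simeq\Gamma(Z,i^*h_*\KGL_V)/m .
\]
\end{corollary}

For proper $h$, this amounts to continuity and proper base change. For $V=X\setminus Z$, it is a form of the Clausen--Scholze square. The corollary requires no properness, and no relation between $Z$ and the boundary of $V$.

Next we compare with the algebraic K-theory of rings. Let $\p=(\p_1,\dots,\p_r)$ be a sequence of primes, and choose $f_j\notin\p_j$. Starting from $R$, and taking $j=r,\dots,1$ in this order, invert $f_j$ and then henselize along $\p_j$. Call the result $R^h_{\p,f}$. If at each step one instead localizes at $\p_j$ and then completes, one obtains the local factor $\widehat R_{\p}$ of the Beilinson--Parshin adeles.

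\begin{theorem}[Theorem \ref{thm:comparison} and Corollary \ref{cor:restricted}]\label{thm:introcomparison}
Let $R$ be smooth, and let $m$ be a power of a prime $\ell$.

(1) At the prime $\ell$, there is an equivalence
\[
L_{K(1)}\K(\widehat R_\p)\simeq L_{K(1)}\Kc\bigl((\cdots(\Mod_R)^\wedge_{\p_r}\cdots)^\wedge_{\p_1}\bigr).
\]

(2) Suppose that $\mathrm{cd}_\ell(k)<\infty$. For all $a$ above a bound depending only on $\dim R$ and $\mathrm{cd}_\ell(k)$,
\[
\pi_a\bigl(\Kc(\phi_{i_1}\cdots\phi_{i_r}\Mod_R)/m\bigr)\cong
\prod_{\p_1\in X^{(i_1)}}\colim_{f_1\notin\p_1}\cdots\prod_{\p_r\in X^{(i_r)}}\colim_{f_r\notin\p_r}\ \K_a(R^h_{\p,f};\mathbb Z/m).
\]
\end{theorem}

\begin{example}[Example \ref{ex:cusp}]
The $K(1)$-localization in (1) cannot be omitted. On a smooth threefold there is a flag, consisting of a point on a surface, whose local factor has $\pi_{-1}(\Kc/m)\cong\mathbb Z/m$. The corresponding ring $\widehat R_\p$ is regular, so it has no negative K-groups.
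\end{example}

Let us comment on earlier work. Adelic descent for the K-theory of the Beilinson--Parshin rings is proved in \cite{Kim21}. Konovalov \cite{Kon25} proved a version of \eqref{eq:kim} for nuclear modules over solid adeles. Adeles of abelian sheaves, formed without completion, were studied by Gorchinskiy \cite{Gor08}. The interpretation of $i^*j_*$ as a punctured tubular neighborhood goes back to Levine \cite{Lev07}. Its relation to rigid generic fibers is developed in \cite{AGV22}, and continuous K-theory is studied in rigid motivic homotopy theory in \cite{DYZ26}. Theorem \ref{thm:introcomparison} is an analogue for nuclear modules of the comparison theorems of Gabber and Fujiwara in \'etale cohomology \cite{Gab94,Fuj95}. Our results do not cover integral coefficients, coefficients divisible by the characteristic, or rings of mixed characteristic.

We now outline the proof. By Efimov's results \cite{Efi25b}, the functors $\phi_i$ descend to localizing motives. A localizing motive $M$ over $X$ has a realization in $\SH(X)$, given by $V\mapsto\KH(M\otimes V)$. We have to show that, modulo $m$, this realization commutes with the relevant completions and products. We deduce this from two properties which are preserved by every $\phi_i$.

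First, the motives in question are built from additive categories. For $T$ projective over $X$, this makes $\K(M\otimes T)/m$ corepresentable as a functor of $M$, so that it commutes with limits (Subsection \ref{sub:additive}). Second, these motives carry a stratification in Grothendieck's sense, because localization and completion depend only on the underlying topological space. We show that a stratification forces d\'evissage, much as in Kashiwara's lemma for $D$-modules, without any use of coherence or $t$-structures (Subsection \ref{sub:strat}). In Section \ref{sec:realization}, d\'evissage and Gabber's alterations reduce the computation to projective $X$-schemes.

\section{Categorical preliminaries}

From now on $m$ is a power of a prime $\ell$ invertible in $k$; the general case follows by primary decomposition. All schemes are separated $k$-schemes. Mapping spectra are denoted by $\map$.

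\subsection{Completions of localizing motives}

For a Noetherian scheme $S$, let $\U$ be the universal finitary localizing invariant of dualizable $\QCoh(S)$-modules, or equivalently of small $\Perf(S)$-linear stable $\infty$-categories \cite{Efi25b}. It is symmetric monoidal, and we denote its target by $\Mot_S$. The functor $\K=\map(\one,-)$ preserves colimits, and $\K\circ\,\U=\Kc$. The functor $\K/m$ is $\mathbb A^1$-invariant \cite{Wei81,Tab17}.

A morphism $g:T\to S$ gives an adjunction $g^*\dashv g_*$ satisfying the projection formula. We write $[T]=g_*\one$, and use the same notation for derived schemes and for algebras. A closed subset $Z\subseteq S$ with complement $U$ gives an idempotent cofiber sequence $[S\on Z]\to\one\to[U]$. A motive is \emph{$Z$-complete} if it is right orthogonal to all $[U]$-modules. The completion
\[
M^\wedge_Z=\iHom([S\on Z],M)
\]
is $Z$-complete, and the cofiber of $M\to M^\wedge_Z$ is a $[U]$-module.

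\begin{definition}
An \emph{adelic datum} on a Noetherian ring $R$ is a family $\Sigma$ of pairs $(Z,S)$, where $Z\subseteq\Spec R$ is closed and $S\subseteq R$ is a multiplicative subset. For $M\in\Mot_R$, put
\[
M_{Z,S}=(M\otimes[S^{-1}R])^\wedge_Z,\qquad \phi_\Sigma M=\prod_{(Z,S)\in\Sigma}M_{Z,S}.
\]
\end{definition}

\begin{theorem}[{Efimov \cite[\S4]{Efi25b}}]\label{thm:efimov}
The functor $\U$ with values in $\Mot_R$ preserves products, both of dualizable and of small categories. If $\mathcal B$ is proper and $\omega_1$-compact over $R$, then the natural map $\U(\underline{\mathrm{Map}}^{\mathrm{dual}}_R(\mathcal B,\mathcal C))\to\iHom(\U\mathcal B,\U\mathcal C)$ is an equivalence for every $\mathcal C$.
\end{theorem}

This applies to $\mathcal B=\Mod_R^{\mathrm{Nil}(I)}$ by \cite[Lem.~3.14]{Kim24}. Hence $\U(\Nuc_{R^\wedge_I})\simeq\one^\wedge_{V(I)}$, and
\begin{equation}\label{eq:Uphi}
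\U\circ\phi_i\simeq\phi_{\Sigma}\circ\U\qquad\text{for }\Sigma=\{(V(\p),R\setminus\p)\}_{\p\in X^{(i)}},
\end{equation}
compatibly with the unit maps.

The next statement is a form of Efimov's continuity theorem \cite{Efi25a}. We need it with coefficients and on projective space, so we include a proof.

\begin{proposition}\label{prop:limit}
Let $Z\subseteq S$ be the zero locus of sections $s_1,\dots,s_c$ of line bundles. Let $Z_n$ be the derived zero locus of $s_1^n,\dots,s_c^n$. Then $M^\wedge_Z\simeq\lim_n(M\otimes[Z_n])$ for all $M\in\Mot_S$.
\end{proposition}

\begin{proof}
Completion preserves limits, and completion along $Z$ is the composite of the completions along the $V(s_j)$. So we may assume that there is a single section $s$ of a line bundle $\mathcal L$. Let $\mathcal X_n$ be the category of $\mathcal O_{Z_n}$-modules which are perfect over $S$. Put $x_n=\U(\mathcal X_n)$ and $y_n=[Z_n]$.

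(i) We have $\colim_n x_n\simeq[S\on Z]$. For $F\in\mathcal X_n$ and $a\ge n$, there is a cofiber sequence
\[
F\otimes\mathcal L^{-a}[1]\to\mathcal O_{Z_a}\otimes_SF\to F
\]
of $\mathcal O_{Z_a}$-modules. On the first term, the transition map from $a+n$ to $a$ is multiplication by $s^n$, which is null. Hence $\colim_a\map_{Z_a}(F,G)\simeq\map_S(F,G)$ for $F,G\in\mathcal X_n$. The image of $\mathcal X_1$ generates $\Perf(S\on Z)$, and the claim follows.

(ii) The functor $\mathcal X_a\otimes_S\Perf(Z_n)\to\Mod(\mathcal O_{Z_a}\otimes_S\mathcal O_{Z_n})$ is fully faithful, since $\mathcal O_{Z_n}$ is perfect over $S$. We claim that for $a=2n$, its image contains the bimodule $\mathcal O_{Z_n}$. It suffices to show that this bimodule is a summand of $\mathcal O_{Z_n}\otimes_S\mathcal O_{Z_n}$, and we may check this over the graded ring $\mathbb Z[s]$. Put $A_n=\mathbb Z[s]/s^n$. The map $A_{2n}\otimes^{\mathbb L}A_n\to A_n\otimes^{\mathbb L}A_n$ is the map of exterior algebras $A_n[\epsilon]\to A_n[\epsilon']$ with $\epsilon\mapsto s^n\epsilon'=0$. This gives the splitting.

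Let $c_n:\one\to x_{2n}\otimes y_n$ be the class of this object. The classes $c_n$ and $c_{n+1}$ have the same image in $\K_0(x_{2n+2}\otimes y_n)$, since both images are represented by the bimodule $\mathcal O_{Z_n}$.

(iii) The pairings $y_n\otimes x_n\to x_n\to\one$ define a map of towers $\beta_n:M\otimes y_n\to\iHom(x_n,M)$ under $M$. By (i), its limit is a map $\beta:\lim_n(M\otimes y_n)\to M^\wedge_Z$ under $M$. The source is $Z$-complete, so $\beta$ has a section.

On the other hand, $c_n$ defines $\gamma_n:\iHom(x_{2n},M)\to M\otimes y_n$. By (ii), the $\gamma_n$ are compatible up to homotopy, and $\gamma_n\beta_{2n}$ is the transition map. Thus, for every $M'$, applying $\pi_*\map(M',-)$ to $(\beta_n)$ gives a split monomorphism of pro-groups. It is injective on $\lim$ and on $\lim^1$, so $\beta$ is injective on $\pi_*\map(M',-)$. Therefore $\beta$ is an equivalence.
\end{proof}

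\subsection{Motives of additive categories}\label{sub:additive}

By an \emph{additive category} over $R$ we mean a small $R$-linear dg category with finite direct sums and connective mapping complexes. We put $\U(\mathcal A)=\U(\Perf\,\mathcal A)$. Let $\T_R\subseteq\Mot_R$ be the thick subcategory generated by these motives.

For K-theory, the following result is due to C\'ordova Fedeli, see \cite[Th.~B.1]{Efi24}. We give an $R$-linear proof.

\begin{proposition}\label{prop:addprod}
For any family of additive categories over $R$, we have $\U(\prod_i\mathcal A_i)\simeq\prod_i\U(\mathcal A_i)$.
\end{proposition}

\begin{proof}
We may assume that the $\mathcal A_i$ are idempotent complete. Then $\mathcal C_i=\Perf(\mathcal A_i)$ has a bounded weight structure in which $\mathcal A_i[j]$ has weight $j$. The category $\mathcal B=\Perf(\prod\mathcal A_i)$ is the full subcategory of $\prod\mathcal C_i$ of families with uniformly bounded weights. By Theorem \ref{thm:efimov}, it suffices to show that $\U(\mathcal B)\simeq\U(\prod\mathcal C_i)$.

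We use three auxiliary stable categories.
\begin{itemize}
\item $\mathcal G$ consists of the families $(G_{i,j})_{i,\,j\in\mathbb Z}$ with $G_{i,j}\in\mathcal C_i$ of uniformly bounded weights, such that for each $i$ almost all $G_{i,j}$ vanish.
\item $\mathcal F$ consists of the families of increasing filtrations $(Y_{i,j})$ which vanish for $j\ll0$ (depending on $i$) and satisfy $\rho(Y):=(\mathrm{gr}_jY_i[-j])\in\mathcal G$.
\item $\mathcal K$ is the kernel of the functor $\mathcal F\to\prod\mathcal C_i$, $Y\mapsto Y_\infty$.
\end{itemize}

(i) The sequence $\mathcal K\to\mathcal F\to\prod\mathcal C_i$ is exact. Weight filtrations show that the second functor is essentially surjective. Put $Y(a)_j=Y_{j+a}$; the map $Y\to Y(a)$ has cofiber in $\mathcal K$. The cofiber of $\map(Y',Y(a))\to\map(Y'_\infty,Y_\infty)$ is a product over $i$ of finite extensions of the spectra $\map(\mathrm{gr}_jY'_i,Y_{i,\infty}/Y_{i,j+a})$. These are $(a-c)$-connective, with $c$ independent of $i$, $j$ and $a$. So $\colim_a\map(Y',Y(a))\simeq\map(Y'_\infty,Y_\infty)$. This colimit vanishes for $Y'\in\mathcal K$, and therefore computes the mapping spectrum in $\mathcal F/\mathcal K$.

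(ii) The functor $\rho:\mathcal F\to\mathcal G$ has a section given by split filtrations. The functor $\mathcal K\to\mathcal G$, $Y\mapsto(Y_{i,j}[-j])$, has a section $z$ given by zero transition maps. We claim that both functors are $\U$-equivalences.

By passing to filtered unions, we may restrict to objects whose image in $\mathcal G$ is supported in fixed intervals $a_i\le j\le b_i$. Each such $Y$ has a functorial descending filtration $F^tY$, finite for each $i$, with $F^0Y=Y$. In $\mathcal F$, take $(F^tY)_{i,j}=Y_{i,\min(j,b_i-t)}$. In $\mathcal K$, replace the terms with $j<a_i+t$ by zero. In both cases $Q=\bigoplus_tF^t/F^{t+1}$ is the functor to $\mathcal G$ followed by its section, and $H=\bigoplus_{t>0}F^t$ preserves the subcategory under consideration. The cofiber sequence $H\to\mathrm{id}\oplus H\to Q$ gives $\U(Q)\simeq\mathrm{id}$, which proves the claim.

(iii) We have $\rho z=\mathrm{id}\oplus\sigma$, where $(\sigma G)_j=G_{j-1}$. Conjugation by the autoequivalence which suspends the terms of odd index changes the sign of $\U(\sigma)$. Hence $\U(\prod\mathcal C_i)$ is the cofiber of $1-\sigma$ on $\U(\mathcal G)$.

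Let $\iota:\mathcal B\to\mathcal G$ be the inclusion at $j=0$, and let $e:\mathcal G\to\mathcal B$ be the sum over $j$. Define $h^-(G)_j=\bigoplus_{t\le j}G_t$ for $j<0$ and $h^+(G)_j=\bigoplus_{t>j}G_t$ for $j\ge0$, all other terms being zero. On motives, $h=h^--h^+$ satisfies
\[
h(1-\sigma)=1,\qquad(1-\sigma)h=1-\iota e,\qquad e(1-\sigma)=0,\qquad e\iota=1.
\]
So $\iota$ identifies $\U(\mathcal B)$ with the cofiber.
\end{proof}

An adelic datum $\Sigma$ on $R$ induces one on any $R$-algebra $R'$, and hence an endofunctor $\phi^{R'}_\Sigma$ of $\Mot_{R'}$. There are natural base change maps $(\phi_\Sigma M)_{R'}\to\phi_\Sigma^{R'}(M_{R'})$, transitive in $R'$.

\begin{corollary}\label{cor:basechange}
The functor $\phi_\Sigma$ preserves $\T_R$. If $R'$ is perfect as an $R$-module, the base change map is an equivalence for all $M\in\T_R$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:limit}, $\phi_\Sigma$ is the fiber of an endomorphism of a functor $M\mapsto\prod_i(M\otimes[A_i])$, where the $A_i$ are Koszul algebras over localizations of $R$. The functor $\phi^{R'}_\Sigma$ has the same description with the algebras $A_i\otimes_RR'$. So it suffices to treat these product functors, and we may assume that $M=\U(\mathcal A)$.

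By Proposition \ref{prop:addprod}, the product is then the motive of the additive category $\prod_i(\mathcal A\otimes_RA_i)$. The functor $(\prod_i\mathcal A\otimes_RA_i)\otimes_RR'\to\prod_i(\mathcal A\otimes_RA_i\otimes_RR')$ is bijective on objects. It is fully faithful because $R'$ is perfect.
\end{proof}

The invariant $\K/m$ is truncating and nil-invariant on connective $k$-algebras \cite{Wei81,LT19}. Consequently, for $M\in\T_R$, the $R$-linear localizing invariant $\K(M\otimes-)/m$ is truncating. By \cite[\S3 and App.~A]{LT19}, the functor $T\mapsto\K(M\otimes[T])/m$ is invariant under nilpotent and derived thickenings, and it satisfies cdh descent.

\begin{proposition}\label{prop:corep}
Let $P=\mathbb P^d_R$, and let $T\subseteq P$ be a closed subscheme. There is a map
\[
\map_{\Mot_R}([P\on T],M)\to\K(M\otimes[T]),
\]
natural in $M\in\Mot_R$ and in $T$. It is an equivalence modulo $m$ if $M\in\T_R$.
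\end{proposition}

\begin{proof}
Let $\pi:P\to\Spec R$ be the projection. The category $\Perf(P)$ is smooth and proper over $R$, and is self-dual as a module over itself through the pairing $\pi_*(-\otimes-)$. So on small linear categories, restriction of scalars is left adjoint to $\Perf(P)\otimes_R-$. Both functors preserve exact sequences and filtered colimits, so we get $\pi_*\dashv\pi^*$ on motives.

The source of the desired map is therefore $\K((\pi^*M)^\wedge_T)$. The map is induced by
\[
(\pi^*M)^\wedge_T\to(\pi^*M\otimes[T])^\wedge_T\xleftarrow{\ \sim\ }\pi^*M\otimes[T].
\]
Applying Proposition \ref{prop:limit} to homogeneous equations of $T$, we identify it with $\lim_n\K(M\otimes[T_n])\to\K(M\otimes[T])$. Each $T_n$ is a derived thickening of $T$, and the claim follows.
\end{proof}

\subsection{Stratified motives and d\'evissage}\label{sub:strat}

From now on $X=\Spec R$ is smooth over $k$, unless stated otherwise. Let $J\subset R\otimes_kR$ be the ideal of the diagonal. Put $R_n=(R\otimes_kR)/J^{n+1}$, with its two structure maps $p_1,p_2:R\to R_n$.

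\begin{definition}
A motive $M\in\Mot_R$ is \emph{stratified} if there are equivalences $\varepsilon_n:p_1^*M\simeq p_2^*M$ in $\Mot_{R_n}$, for $n\geq0$, such that the base change of $\varepsilon_{n+1}$ to $R_n$ is homotopic to $\varepsilon_n$. It is \emph{admissible} if it is stratified and lies in $\T_R$.
\end{definition}

No cocycle condition will be needed. The unit is admissible.

\begin{lemma}\label{lem:admissible}
If $M$ is admissible, then so is $\phi_\Sigma M$ for every adelic datum $\Sigma$.
\end{lemma}

\begin{proof}
The ring $R_n$ is finite projective over $R$ through either structure map. The maps $p_1$ and $p_2$ agree modulo nilpotents, so they give the same localizations of $R_n$ and the same closed subsets of $\Spec R_n$. Thus they define the same functor $\phi_\Sigma^{R_n}$. Corollary \ref{cor:basechange} gives equivalences
\[
p_1^*\phi_\Sigma M\simeq\phi_\Sigma^{R_n}p_1^*M\xrightarrow{\ \varepsilon_n\ }\phi_\Sigma^{R_n}p_2^*M\simeq p_2^*\phi_\Sigma M.
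\]
They are compatible in $n$, by naturality and transitivity of the base change maps. The same corollary shows that $\phi_\Sigma M\in\T_R$.
\end{proof}

\begin{proposition}[D\'evissage]\label{prop:devissage}
Let $M$ be stratified. Let $D\subseteq T$ be a closed immersion of smooth $k$-schemes of finite type, and let $T\to X$ be any morphism. Then direct image induces an equivalence
\[
\K(M\otimes[D])/m\xrightarrow{\ \sim\ }\K(M\otimes[T\on D])/m.
\]
\end{proposition}

\begin{proof}
Both sides satisfy Zariski descent on $T$. So we may assume that $T$ is affine and that its completed ring of functions along $D$ is $\mathcal O(D)[[t_1,\dots,t_c]]$. Put $B_n=\mathcal O(D)[t_1,\dots,t_c]/(t_1,\dots,t_c)^{n+1}$.

There are two compatible systems of $k$-algebra maps $g_n,g'_n:R\to B_n$. The first is induced by $T\to X$, and the second is $R\to\mathcal O(D)\subseteq B_n$. Consider the categories $D^b_{\mathrm{coh}}(B_n)$, with direct images as transition functors. With $R$ acting through $g_n$, their colimit is $\Perf(T\on D)$, because $T$ is regular. With $R$ acting through $g'_n$, their colimit is $\Perf(D\times\mathbb A^c\on D\times0)$, where $R$ acts through the projection to $D$.

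Since $g_n$ and $g'_n$ agree modulo $(t_1,\dots,t_c)$, they define a map $R_n\to B_n$. Let $b_n\in\Mot_{R_n}$ be the motive of $D^b_{\mathrm{coh}}(B_n)$. By the projection formula, the two direct systems become
\[
\K(p_1^*M\otimes b_n)/m\qquad\text{and}\qquad\K(p_2^*M\otimes b_n)/m
\]
after applying $\K(M\otimes-)/m$. The $n$-th transition functor is $R_{n+1}$-linear, so the $\varepsilon_n$ give an isomorphism between the two direct systems of homotopy groups.

The proposition says that in the first system, the term $n=0$ maps isomorphically to the colimit. It is therefore enough to prove this for the second system. This reduces us to showing that $\K(N)/m\to\K(N\otimes[\mathbb A^1\on0])/m$ is an equivalence for every $N\in\Mot_k$. That follows from the sequence $[\mathbb P^1\on0]\to[\mathbb P^1]\to[\mathbb A^1]$, the projective bundle formula and $\mathbb A^1$-invariance.
\end{proof}

\section{Realization of the adelic diagrams}\label{sec:realization}

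In Subsection \ref{sub:realization} we set up the realization of localizing motives in motivic spectra. In Subsection \ref{sub:main} we show that it commutes with the adelic operations on admissible motives. In Subsection \ref{sub:comparison} we compare with the K-theory of rings.

\subsection{The realization functor}\label{sub:realization}

For $T$ of finite type over $k$, let $\D(T)$ be the category of $\KGL_{(\ell)}$-modules in $\SH(T)$, with unit $\one$. We use the following standard facts.

\begin{itemize}
\item The categories $\D(T)$ carry the six operations and satisfy localization and proper base change \cite{Cis13,CD19}. Direct images preserve colimits. For smooth $h$ we have $h^!\simeq h^*$, by the Thom isomorphism and Bott periodicity.
\item The six operations preserve compact objects. For $X$ smooth, $\mathbb D=\iHom(-,\one)$ is a duality on $\D(X)^\omega$, and $\mathbb D\,u_*u^*\simeq u_!u^!\,\mathbb D$ for every $u:W\to X$ of finite type. For $\SH_{(\ell)}$, this is \cite[Th.~2.4.9]{BD17}. It passes to $\D$ because $\KGL_{(\ell)}$ is pulled back from $k$, where it is a filtered colimit of dualizable objects \cite[\S3]{EK20}.
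\item The category $\D(T)$ identifies with the category of $\mathbb A^1$-invariant Nisnevich sheaves of $\K_{(\ell)}$-modules on $\mathrm{Sm}_T$ on which the Bott map is an equivalence \cite{Cis13,Hoy20}.
\end{itemize}

By the last point, the formula $\Gamma(V,\Phi M)=\KH(M\otimes[V])_{(\ell)}$ defines a lax symmetric monoidal functor $\Phi:\Mot_T\to\D(T)$. This is the motivic realization of \cite{BRTV18}. It preserves colimits and the unit, and it commutes with direct images and with smooth inverse images. In particular, for a closed immersion $i:Z\to T$,
\[
\Phi(M\otimes[T\on Z])\simeq i_*i^!\Phi M.
\]
We put $\Phi_mM=(\Phi M)/m$, so that $\Gamma(V,\Phi_mM)=\K(M\otimes[V])/m$.

Let $M\in\Mot_R$ be stratified, and let $h:V\to X$ be a morphism with $V$ smooth and quasiprojective over $k$. Factor $h$ as a closed immersion followed by a smooth morphism. Proposition \ref{prop:devissage}, applied to all smooth base changes of the immersion, gives
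\begin{equation}\label{eq:purity}
h^!\Phi_mM\simeq\Phi_m(h^*M).
\end{equation}

Let $Z\subseteq X$ be closed, with complement $j:U\to X$. We call $g:T\to X$ \emph{adapted to $Z$} if $g$ is projective, $T$ is smooth over $k$, and $g^{-1}(Z)$ is the support of a strict normal crossing divisor, possibly empty. The following lemma is a variant of a standard generation statement, cf.\ \cite[\S2.4]{BD17}.

\begin{lemma}\label{lem:generation}
The objects $j^*g_*\one$, for $g$ adapted to $Z$, generate $\D(U)$ as a localizing subcategory.
\end{lemma}

\begin{proof}
We show by induction on $\dim Y$ that they generate $h_!\one$ for every quasiprojective $h:Y\to U$. The case of smooth $h$ then gives the lemma. By localization and induction, we may assume that $Y$ is integral, and we may shrink it.

Let $\overline Y$ be a projective $X$-scheme containing $Y$ as a dense open subscheme. Gabber's theorem \cite[Th.~2.1]{IT14} gives a projective alteration $T\to\overline Y$, of degree $d$ prime to $\ell$, such that $T\to X$ is adapted to $Z$. After shrinking $Y$, the map $q:Y'=T\times_{\overline Y}Y\to Y$ is finite and $q_*\mathcal O$ is free of rank $d$. Inverse and direct image of perfect complexes give maps $\one\to q_*\one\to\one$ in $\D(Y)$ whose composite is $d$. So $h_!\one$ is a retract of $(hq)_!\one$. Since $Y'$ is dense and open in $T\times_XU$, we conclude by localization and induction.
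\end{proof}

\begin{lemma}\label{lem:snc}
Let $M\in\Mot_R$ be stratified, and let $g:T\to X$ be a morphism with $T$ smooth over $k$. Let $D=D_1\cup\dots\cup D_r$ be a strict normal crossing divisor in $T$, with complement $w:T\setminus D\to T$. For $A\subseteq\{1,\dots,r\}$, put $D_A=\bigcap_{a\in A}D_a$, so that $D_\emptyset=T$. Then $\map(w_*\one,\Phi_mg^*M)$ is equivalent to the total fiber of the cube of restriction maps
\[
A\mapsto\K(M\otimes[D_A])/m .
\]
\end{lemma}

\begin{proof}
Let $w_a$ be the inclusion of $T\setminus D_a$. In $\Mot_T$, let $\tau_a:[D_a]\to\one$ be the direct image, and put $J_a=\fib(\one\to[D_a])$. By Quillen's d\'evissage, $\cofib\Phi(\tau_a)\simeq w_{a*}\one$.

(i) We have $w_*\one\simeq\bigotimes_aw_{a*}\one$. Indeed, the maps $\bigotimes_{a\in A}\Phi[D_a]\to\Phi[D_A]$ are equivalences, by proper base change. Hence $\bigotimes_a\Phi(\cofib\tau_a)\simeq\Phi(\bigotimes_a\cofib\tau_a)$. On the right, Quillen's d\'evissage on the strata lets us replace the factors $\cofib\tau_a$ by $[T\setminus D_a]$, one at a time. The result is $\Phi[T\setminus D]=w_*\one$.

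(ii) Let $N\in\Mot_T$ be such that $\Phi_m(N\otimes[D_a])\to\Phi_m(N\otimes[T\on D_a])$ is an equivalence. We claim that
\[
\iHom(w_{a*}\one,\Phi_mN)\simeq\Phi_m(N\otimes J_a).
\]
Let $i:D_a\to T$ be the inclusion. The object $\Phi_m(N\otimes[D_a])$ is a module over the algebra $\Phi[D_a]=i_*\one$. So $\Phi_m(N\otimes\tau_a)$ is adjoint to a map
\[
\theta:\Phi_m(N\otimes[D_a])\to\iHom(i_*\one,\Phi_mN)=i_*i^!\Phi_mN.
\]
Its source is supported on $D_a$, so $\theta$ is the unique lift of $\Phi_m(N\otimes\tau_a)$. It is therefore an equivalence by hypothesis.

The composite of $\theta$ with the restriction $\Phi_mN\to\Phi_m(N\otimes[D_a])$ is adjoint to
\[
\Phi_mN\otimes\Phi[D_a]\to\Phi_m(N\otimes[D_a])\to\Phi_mN.
\]
By naturality of the lax monoidal structure, this map is $\mathrm{id}\otimes\Phi(\tau_a)$. Thus $\theta$ identifies the restriction map with $\iHom(\Phi(\tau_a),\Phi_mN)$. Taking fibers proves the claim.

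(iii) The motive $g^*M\otimes J_1\otimes\dots\otimes J_{a-1}$ is a finite limit of the motives $g^*M\otimes[D_A]$ with $A\subseteq\{1,\dots,a-1\}$. These satisfy the hypothesis of (ii), by Proposition \ref{prop:devissage} for $D_A\cap D_a\subseteq D_A$ and its smooth base changes. By (i) and induction,
\[
\iHom(w_*\one,\Phi_mg^*M)\simeq\Phi_m(g^*M\otimes J_1\otimes\dots\otimes J_r).
\]
Taking global sections gives the lemma.
\end{proof}

\subsection{Completions and products}\label{sub:main}

\begin{proposition}\label{prop:completion}
Let $i:Z\to X$ be a closed immersion with complement $j:U\to X$. Let $M$ be admissible and $Z$-complete. Then $\Phi_mM$ is right orthogonal to $j_*\D(U)$. Equivalently, for all $G\in\D(X)$,
\[
\map(G,\Phi_mM)\simeq\map(i_*i^!G,\Phi_mM).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generation}, it suffices to show that $\map(j_*j^*g_*\one,\Phi_mM)=0$ for $g:T\to X$ adapted to $Z$. Use the notation of Lemma \ref{lem:snc} for $D=g^{-1}(Z)_{\mathrm{red}}$, so that $j_*j^*g_*\one=g_*w_*\one$. By \eqref{eq:purity} and Lemma \ref{lem:snc}, the spectrum in question is the total fiber of $A\mapsto\K(M\otimes[D_A])/m$.

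Embed $T$ into $P=\mathbb P^d_R$. By Proposition \ref{prop:corep}, this total fiber is $\map(Q,M)/m$, where $Q\in\Mot_R$ is the total cofiber of $A\mapsto[P\on D_A]$. We have
\[
Q\simeq[(P\setminus D)\on(T\setminus D)].
\]
Since $T\setminus D$ lies over $U$, this is a $[U]$-module. As $M$ is $Z$-complete, $\map(Q,M)=0$.
\end{proof}

\begin{proposition}\label{prop:products}
Suppose that the motives $M_\lambda$ and their product are admissible. Then the map $\Phi_m(\prod M_\lambda)\to\prod\Phi_mM_\lambda$ is an equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generation} with $Z=\emptyset$, we may test against $g_*\one$, where $g:T\to X$ is projective and $T$ is smooth over $k$. Embed $T$ into $P=\mathbb P^d_R$. There are maps
\[
\map(g_*\one,\Phi_mM)\simeq\K(M\otimes[P\on T])/m\longleftarrow\K(M\otimes[T])/m\longleftarrow\map([P\on T],M)/m,
\]
natural in $M\in\Mot_R$. They are equivalences for admissible $M$, by Propositions \ref{prop:devissage} and \ref{prop:corep}. The functor on the right preserves products.
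\end{proof}

For $M\in\Mot_R$, define a functor $E_M:\D(X)^\omega\to\mathrm{Sp}$ by
\[
E_M(F)=\map(\mathbb DF,\Phi_mM).
\]
For any functor $E:\D(X)^\omega\to\mathrm{Sp}$ and any adelic datum $\Sigma$, put
\[
(\psi_\Sigma E)(F)=\prod_{(Z,S)\in\Sigma}\ \colim_{f\in S}E(u_{f*}u_f^*F),\qquad u_f:Z\cap D(f)\to X.
\]
The maps $F\to u_{f*}u_f^*F$ give a natural transformation $\mathrm{id}\to\psi_\Sigma$.

\begin{theorem}\label{thm:main}
There is a map $E_{\phi_\Sigma M}\to\psi_\Sigma E_M$ under $E_M$, natural in $M\in\Mot_R$. It is an equivalence if $M$ is admissible.
\end{theorem}

\begin{proof}
Fix $(Z,S)\in\Sigma$, and let $i$ and $j$ be the inclusions of $Z$ and of its complement $U$. The object $i_*i^!\mathbb DF$ is compact. So for every $N\in\Mot_R$,
\begin{equation}\label{eq:stalk}
\colim_{f\in S}E_N(u_{f*}u_f^*F)\simeq\colim_{f\in S}\map(u_{f!}u_f^!\mathbb DF,\Phi_mN)\simeq\map\bigl(i_*i^!\mathbb DF,\Phi_m(N\otimes[S^{-1}R])\bigr).
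\end{equation}
The motive $M_{Z,S}$ is an $[S^{-1}R]$-module. The cofiber of $M\otimes[S^{-1}R]\to M_{Z,S}$ is a $[U]$-module, so its realization lies in $j_*\D(U)$. Hence $M\to M_{Z,S}$ induces an equivalence on \eqref{eq:stalk}. We define the map of the theorem to be
\[
E_{\phi_\Sigma M}(F)\to\prod_{(Z,S)}E_{M_{Z,S}}(F)\to\prod_{(Z,S)}\colim_{f\in S}E_{M_{Z,S}}(u_{f*}u_f^*F)\simeq(\psi_\Sigma E_M)(F).
\]

Suppose that $M$ is admissible. By Lemma \ref{lem:admissible}, so are $\phi_\Sigma M$ and all the $M_{Z,S}$. The first arrow is then an equivalence by Proposition \ref{prop:products}. The second is an equivalence by \eqref{eq:stalk} and Proposition \ref{prop:completion}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Sigma_1,\dots,\Sigma_r$ be adelic data, and let $h:V\to X$ be a morphism with $V$ smooth and quasiprojective over $k$. Put $E=\Gamma(X,-)/m$. Then
\[
\K\bigl((\phi_{\Sigma_1}\cdots\phi_{\Sigma_r}\one)\otimes[V]\bigr)/m\simeq(\psi_{\Sigma_1}\cdots\psi_{\Sigma_r}E)(h_*\one).
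\]
Consequently, Theorem \ref{thm:intro} and Corollary \ref{cor:intro} hold.
\end{corollary}

\begin{proof}
Biduality gives $E_\one\simeq E$. By Lemma \ref{lem:admissible}, we may apply Theorem \ref{thm:main} $r$ times. For $M=\phi_{\Sigma_1}\cdots\phi_{\Sigma_r}\one$, this gives $E_M\simeq\psi_{\Sigma_1}\cdots\psi_{\Sigma_r}E$. Since $V$ and $X$ are smooth, $\mathbb Dh_*\one\simeq h_!\one$. So by \eqref{eq:purity},
\[
E_M(h_*\one)\simeq\Gamma(V,h^!\Phi_mM)\simeq\K(M\otimes[V])/m.
\]
This proves the formula.

Corollary \ref{cor:intro} is the case of the single pair $(Z,\{1\})$. For smooth $R$, Theorem \ref{thm:intro} follows from \eqref{eq:Uphi}. Both cubes are formed from the unit maps, and the map of Theorem \ref{thm:main} is natural and respects the units. Hence we obtain an equivalence of cubes.

Finally, let $R'$ be any $k$-algebra of finite type. Write it as a quotient of a polynomial ring $R$, so that $R'$ is a perfect $R$-module. Regard the points of $X'=\Spec R'$ of codimension $i_j$ as points of $X$, and let $\Sigma_j$ be the corresponding adelic datum on $R$. Put $N=\phi_{\Sigma_2}\cdots\phi_{\Sigma_r}\one$ and $M=\phi_{\Sigma_1}N$. By Corollary \ref{cor:basechange}, the motive of $\phi_{i_1}\cdots\phi_{i_r}\Mod_{R'}$ is $M_{R'}\simeq\phi_{\Sigma_1}^{R'}(N_{R'})$.

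By Proposition \ref{prop:limit} and invariance under thickenings, both $\K(M)/m$ and $\K(M_{R'})/m$ are equivalent to
\[
\prod_{\p\in X'^{(i_1)}}\K(N\otimes[\kappa(\p)])/m.
\]
The formula already proved computes $\K(M)/m$. All immersions occurring in it factor through $X'$, and $\KGL$ is stable under inverse image. Hence its value is $\mathbb A_{i_1,\dots,i_r}(\KGL_{X'})$.
\end{proof}

\subsection{Comparison with the K-theory of higher local rings}\label{sub:comparison}

Let $v$ be an Adams self-map of $\mathbb S/m$, so that $L_{K(1)}E/m\simeq(E/m)[v^{-1}]$. We say that a spectrum is \emph{bounded by $b$} if its homotopy groups vanish in degrees greater than $b$.

\begin{lemma}\label{lem:propagate}
Let $C$ be the cofiber of a map of admissible motives. Let $\delta(T)$ denote either $\K(C\otimes[T])/m$ or its localization at $v$. Suppose that $\delta(T)$ is bounded by $b$ for all projective $X$-schemes $T$ of dimension at most $n$. Then $\delta(T)$ is bounded by $b+\dim T$ for all quasiprojective $X$-schemes $T$ of dimension at most $n$.
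\end{lemma}

\begin{proof}
The functor $\delta$ satisfies d\'evissage, nil-invariance and cdh descent. We argue by induction on $d=\dim T$.

Suppose first that $T$ is smooth and connected. For a dense open $W$ in any smooth $T'$ of dimension $d$, stratify $T'\setminus W$ by smooth schemes. D\'evissage and induction show that the fiber of $\delta(T')\to\delta(W)$ is bounded by $b+d-1$. So $\delta(T')$ is bounded by $b+d$ if and only if $\delta(W)$ is.

As in the proof of Lemma \ref{lem:generation}, some dense open $W\subseteq T$ has a finite free cover $W'$ of degree prime to $\ell$, such that $W'$ is dense and open in a projective $X$-scheme smooth over $k$. Then $\delta(W')$ is bounded by $b+d$, and $\delta(W)$ is a retract of it. This settles the smooth case.

In general, cdh descent and induction reduce us to integral $T$. They also show that the bound $b+d$ is invariant under projective birational modifications. Choose a smooth projective alteration $\widetilde T\to T$ of degree prime to $\ell$. By flattening \cite{RG71}, there is a blow-up $T_1\to T$ such that the strict transform $q:T'\to T_1$ of $\widetilde T$ is finite and flat. The class $[q_*\mathcal O]$ is a unit in $\K_0(T_1)_{(\ell)}$, so $\delta(T_1)$ is a retract of $\delta(T')$. As $T'$ is a modification of $\widetilde T$, the bound follows.
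\end{proof}

Fix pairs $(Z_j,S_j)$ for $1\le j\le r$, and put
\[
N=(\cdots(\one_{Z_r,S_r})\cdots)_{Z_1,S_1}.
\]
Let $B$ be the ring obtained from $R$ by inverting $S_j$ and then henselizing along $Z_j$, for $j=r,\dots,1$. We call this the \emph{henselian case}. In the \emph{complete case}, we complete instead of henselizing.

In both cases $B$ is Noetherian and flat over $R$. The motive $[B]$ is admissible, since both base changes of $B$ to $R_n$ are obtained from $R_n$ by the same operations.

We construct a map $[B]\to N$ inductively. Let $B'$ and $N'$ be associated with the pairs of index at least $2$. The ring map $S_1^{-1}B'\to B$ is flat, and it is an isomorphism over $Z_1$. So it induces an equivalence on perfect complexes supported on $Z_1$ \cite[Th.~2.6.3]{TT90}. It follows that $[S_1^{-1}B']\to N$ extends uniquely to $[B]$.

\begin{theorem}\label{thm:comparison}
Let $T$ be a quasiprojective $X$-scheme, and consider the map
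\[
\K(T_B)/m\to\K(N\otimes[T])/m.
\]

(1) In both cases, it is an equivalence after inverting $v$.

(2) In the henselian case, if $\mathrm{cd}_\ell(k)<\infty$, its cofiber is bounded by a constant depending only on $r$, $\dim T$ and $\mathrm{cd}_\ell(k)$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By Lemma \ref{lem:propagate}, we may assume that $T$ is projective over $X$. Let $T_0$ be the base change of $T$ to $Z_1\cap\Spec S_1^{-1}R$. There is a square
\[
\begin{array}{ccc}
\K(T_B)/m&\longrightarrow&\K(N\otimes[T])/m\\
\downarrow&&\downarrow\\
\K([B']\otimes[T_0])/m&\longrightarrow&\K(N'\otimes[T_0])/m .
\end{array}
\]
It commutes, because a map from $[B]$ to a $Z_1$-complete motive is determined by its restriction to $[S_1^{-1}B']$.

The right vertical map is an equivalence. Indeed, Proposition \ref{prop:limit} writes $N$ as $\lim_n(N'\otimes[A_n])$, where the $A_n$ are Koszul algebras over $S_1^{-1}R$. By Proposition \ref{prop:corep}, the functor $\K(-\otimes[T])/m$ preserves this limit. The resulting tower is constant, by invariance under thickenings.

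The scheme $T_0$ is a cofiltered limit, with affine transition maps, of quasiprojective $X$-schemes of dimension at most $\dim T$. So the induction hypothesis applies to the bottom map.

The left vertical map is the restriction from a projective scheme over a henselian pair to its special fiber. It is a $K(1)$-equivalence. To see this, use a limit argument to reduce to henselizations of $\mathbb Z[1/\ell]$-algebras of finite type. Then apply Thomason's \'etale descent theorem \cite{Tho85,CM21} and proper base change over henselian pairs \cite{Gab94}. This proves (1).

In the henselian case, $B$ is ind-\'etale over $R$. So the residue fields of $T_B$ have $\ell$-cohomological dimension at most $e=\dim T+\mathrm{cd}_\ell(k)$. For Noetherian schemes of finite dimension with this property, $\K/m\to L_{K(1)}\K/m$ is an isomorphism on homotopy groups in degrees at least $e$ \cite[Th.~1.2]{CM21}. Hence the left vertical map is an isomorphism in these degrees. This proves (2).
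\end{proof}

\begin{corollary}\label{cor:restricted}
Theorem \ref{thm:introcomparison} holds.
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{thm:comparison}(1) with $T=X$ and $(Z_j,S_j)=(V(\p_j),R\setminus\p_j)$.

For part (2), let $u_j$ be the inclusion of $V(\p_j)\cap D(f_j)$. Unwinding Theorem \ref{thm:intro}, we obtain
\[
\Kc(\phi_{i_1}\cdots\phi_{i_r}\Mod_R)/m\simeq\prod_{\p_1}\colim_{f_1}\cdots\prod_{\p_r}\colim_{f_r}\ \Gamma(X,u_{r*}u_r^*\cdots u_{1*}u_1^*\one)/m.
\]
By Corollary \ref{cor:main}, the innermost term is $\K(N)/m$, where $N$ is formed from the pairs $(V(\p_j),\{f_j^n\}_{n\ge0})$. By Theorem \ref{thm:comparison}(2), the map $\K(R^h_{\p,f})/m\to\K(N)/m$ is an isomorphism on $\pi_a$ for $a$ above a bound which is independent of $\p$ and $f$. The uniqueness in the construction of $[B]\to N$ makes these isomorphisms compatible with the transition maps in $f$. Homotopy groups commute with products and filtered colimits, and the formula follows.
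\end{proof}

\begin{example}\label{ex:cusp}
Let $Y\subset\mathbb A^3$ be the surface $xyz+x^4+y^4+z^4=0$, and let $T\to Y$ be its blow-up at the origin $o$. The exceptional curve $C_0$ is the triangle $xyz=0$ in $\mathbb P^2$. In each standard chart, $T$ has an equation of the form $ab+t(1+a^4+b^4)=0$, so $T$ is smooth along $C_0$.

Let $X=\Spec R$ be an affine neighborhood of $o$ over which $T$ is smooth and connected. Restrict $Y$ and $T$ to $X$, and write $g:T\to X$. Let $\p$ be the generic point of $Y$. By Corollary \ref{cor:main},
\[
\Kc\bigl(((\Mod_R)^\wedge_o)^\wedge_\p\bigr)/m\simeq\colim_C\ \Gamma(o^*g_*w_{C*}\one)/m.
\]
Here $C\subset T$ runs over the curves containing $C_0$, and $w_C$ is the inclusion of $T\setminus C$.

The fiber of $\one\to w_{C*}\one$ represents the G-theory of $C$. It is thus a finite colimit of direct images of $\one$ from the normalization of $C$ and from closed points. These schemes are projective over $X$, and their reduced fibers over $o$ are disjoint unions of points and projective lines. By proper base change, the fiber of
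\[
\KH(C_0)/m\simeq\Gamma(o^*g_*\one)/m\to\Gamma(o^*g_*w_{C*}\one)/m
\]
is connective. We have $\KH_{-1}(C_0)=\mathbb Z$ and $\KH_{-2}(C_0)=0$. Therefore
\[
\pi_{-1}\Bigl(\Kc\bigl(((\Mod_R)^\wedge_o)^\wedge_\p\bigr)/m\Bigr)\cong\mathbb Z/m.
\]
This category is a direct factor of $\phi_1\phi_3\Mod_R$. The corresponding factor $((R_o)^\wedge)^\wedge_\p$ of the Beilinson--Parshin adeles is a regular Noetherian ring, so its K-theory is connective.
\end{example}

\begin{thebibliography}{BRTV18}
\small
\bibitem[AGV22]{AGV22} J. Ayoub, M. Gallauer, A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022).
\bibitem[BD17]{BD17} M. Bondarko, F. D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. \textbf{311} (2017).
\bibitem[Bei80]{Bei80} A. Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl. \textbf{14} (1980).
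\bibitem[BRTV18]{BRTV18} A. Blanc, M. Robalo, B. To\"en, G. Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. \textbf{5} (2018).
\bibitem[CD19]{CD19} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem[Cis13]{Cis13} D.-C. Cisinski, \emph{Descente par \'eclatements en K-th\'eorie invariante par homotopie}, Ann. of Math. \textbf{177} (2013).
\bibitem[CM21]{CM21} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale K-theory}, Invent. Math. \textbf{225} (2021).
\bibitem[DYZ26]{DYZ26} C. Dahlhausen, C. Yaylali, Y. Zhou, \emph{Representability of continuous K-theory in rigid analytic motivic $\mathbb A^1$-homotopy theory}, arXiv:2608.06209.
\bibitem[Efi24]{Efi24} A. I. Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.
\bibitem[Efi25a]{Efi25a} A. I. Efimov, \emph{Localizing invariants of inverse limits}, arXiv:2502.04123.
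\bibitem[Efi25b]{Efi25b} A. I. Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.
\bibitem[EK20]{EK20} E. Elmanto, A. A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. \textbf{120} (2020).
\bibitem[Fuj95]{Fuj95} K. Fujiwara, \emph{Theory of tubular neighborhood in \'etale topology}, Duke Math. J. \textbf{80} (1995).
\bibitem[Gab94]{Gab94} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. \textbf{87} (1994).
\bibitem[Gor08]{Gor08} S. Gorchinskiy, \emph{An adelic resolution for homology sheaves}, Izv. Math. \textbf{72} (2008).
\bibitem[Hoy20]{Hoy20} M. Hoyois, \emph{Cdh descent in equivariant homotopy K-theory}, Doc. Math. \textbf{25} (2020).
\bibitem[IT14]{IT14} L. Illusie, M. Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque \textbf{363--364} (2014).
\bibitem[Kim21]{Kim21} H. Kim, \emph{Adelic descent for K-theory}, arXiv:2111.07202.
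\bibitem[Kim24]{Kim24} H. Kim, \emph{Some formal gluing diagrams for continuous K-theory}, arXiv:2410.00647.
\bibitem[Kon25]{Kon25} G. Konovalov, \emph{Adelic descent for continuous localizing invariants}, arXiv:2507.20359.
\bibitem[Lev07]{Lev07} M. Levine, \emph{Motivic tubular neighborhoods}, Doc. Math. \textbf{12} (2007).
\bibitem[LT19]{LT19} M. Land, G. Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. \textbf{190} (2019).
\bibitem[RG71]{RG71} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).
\bibitem[Tab17]{Tab17} G. Tabuada, \emph{$\mathbb A^1$-homotopy invariance of algebraic K-theory with coefficients and du Val singularities}, Ann. K-Theory \textbf{2} (2017).
\bibitem[Tho85]{Tho85} R. W. Thomason, \emph{Algebraic K-theory and \'etale cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{18} (1985).
\bibitem[TT90]{TT90} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
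\bibitem[Wei81]{Wei81} C. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. \textbf{854}, Springer, 1981.
\end{thebibliography}

\end{document}
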